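\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{A short computation of the Chow ring of $Gl(2n,\C)/SO(2n,\C)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
\begin{quote}
ABSTRACT. We reprove Field's theorem that this ring is $\Z\oplus\Z$.
Completing the square and shearing one basis vector give the two generators,
and a pullback to products of binary forms shows that there are no additive
relations. Neither Borel orbits nor equivariant Chow groups are used.
\end{quote}
}

\section{Introduction}

Our purpose is to give an elementary proof of a theorem of R.~Field \cite{Fi1}.
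All groups and varieties are complex.

\begin{theorem}
For $n\geq 1$ we have $CH^*(Gl(2n)/SO(2n))\cong\Z\oplus\Z y$, where $y$ is the
class of a subvariety of codimension $n$, and $y^2=0$.
\end{theorem}

Both halves of the proof use the following observation, which we take from an
argument of Molina Rojas and Vistoli \cite[\S4]{MV}.

\begin{lemma}\label{remove}
Let $V$ be a smooth variety, and let $i:D\to V$ be a smooth hypersurface which
is the divisor of a regular function. If $i^*:CH^*V\to CH^*D$ is onto, then
the restriction $CH^*V\to CH^*(V-D)$ is an isomorphism.
\end{lemma}

\begin{proof}
The projection formula gives $i_*i^*\alpha=[D]\cdot\alpha=0$. Hence $i_*=0$,
and the localization sequence (Lemma \ref{standard}(a) below) applies.
\end{proof}

There are two established routes to Theorem 1. Field's proof reduces to
Borel-stable cycles by a theorem of Fulton, MacPherson, Sottile and Sturmfels
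\cite{FMSS} and indexes the Borel orbits by involutions. It then runs two
inductions over $2n$ strata inside an induction on $n$, and excludes torsion by
considering semi-invariant functions. Field used the result to compute
$CH^*BSO(2n)$ \cite{Fi2}. The second route goes in the opposite direction. One
computes $CH^*BSO(2n)$ as in \cite{MV}, using equivariant Chow groups and the
characteristic class of Edidin and Graham \cite{EG}, and then divides by the
Chern classes, using a theorem of Totaro \cite[\S14]{T}. For related work on
non-split forms see Sella \cite{S}, and for characteristic $2$ see Karpenko
\cite{K}.

From \cite{Fi1} we keep the description of the space as a double cover, the
cycle $y$, and one of the fibrations over $Gl(2n-2)/SO(2n-2)$. Three short
arguments replace the rest. First, the open stratum is itself an open subset of
affine space, so its orbits need not be examined. Second, one shear removes all
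the strata of codimension at least two at once (Lemma \ref{shear}), so only the
induction on $n$ remains. Third, $y$ pulls back to $2^{n-1}$ times the class of
a point on a variety with the Chow ring of $(\bP^1)^n$
(Proposition \ref{free}). This last step is modelled on restriction to a maximal
torus, and the factor $2^{n-1}$ is the one found in \cite{EG}. The only results
we quote in the proof are textbook properties of Chow groups.

\section{Basic results}

We write $CH^*$ for cycles modulo rational equivalence, graded by codimension.
Pullbacks between smooth varieties and the projection formula are as in
\cite[\S8.3]{Fu}. A variety may have several components of the same dimension,
and its fundamental class is then the sum of their classes. We need the following
facts \cite[Propositions 1.8 and 1.9, Theorem 3.3]{Fu}.

\begin{lemma}\label{standard}
{\rm(a)} For $W$ closed in $V$, the restriction $CH_*V\to CH_*(V-W)$ is onto,
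and its kernel is the image of $CH_*W$.

{\rm(b)} Pullback along a Zariski locally trivial fibration with fiber $\C^k$ is
onto. For a vector bundle it is an isomorphism.
\end{lemma}

In particular, the Chow ring of an open subset of affine space is spanned by
its fundamental class.

\medskip
Let $Symm_k$ be the variety of invertible symmetric $k\times k$ matrices, and put
$$X_n=\{(q,\epsilon)\in Symm_{2n}\times\C^*\mid \epsilon^2=(-1)^n\det q\}.$$
This is an \'etale double cover of $Symm_{2n}$. For $n\geq1$ the action
$g\cdot(q,\epsilon)=(gqg^t,\epsilon\det g)$ of $Gl(2n)$ is transitive with
stabilizer $SO(q)$, so $X_n\cong Gl(2n)/SO(2n)$. The variety $X_0$ consists of
the two points $\epsilon=\pm1$.

The linear algebra we use is completing the square. If the upper left block $A$
of a symmetric matrix $q$ is invertible, then
\begin{equation}\label{square}
q=\begin{pmatrix}A&B^t\\ B&q'+BA^{-1}B^t\end{pmatrix},
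\qquad \det q=\det A\,\det q',
\end{equation}
for a unique symmetric $q'$, and $(A,B,q')$ are coordinates on the set of such $q$.

Let $\Omega\subset Symm_{2n}$ be the open set where all leading principal minors
of even order are nonzero. On $\Omega$ we can apply (\ref{square}) with a
$2\times2$ block to $q$, then to $q'$, and so on. This gives an isomorphism
\begin{equation}\label{omega}
\Omega\cong\C^r\times(Symm_2)^n,\qquad r=2n(n-1).
\end{equation}
The first factor records the blocks $B$, and the others record the successive
corners
$A_k=\left(\begin{smallmatrix}a_k&b_k\\ b_k&c_k\end{smallmatrix}\right)$.
We have $\det q=\prod_k\det A_k$.

\begin{definition}
Let $Y_n$ be the closure in $X_n$ of
$$Y_n^\circ=\{(q,\epsilon)\mid q\in\Omega,\ a_1=\cdots=a_n=0,\
\epsilon=b_1\cdots b_n\}.$$
\end{definition}

By (\ref{omega}), $Y_n$ is irreducible of codimension $n$. For $n=0$ it is the
point $\epsilon=1$.

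Finally we look at binary forms. The variety $X_1$ is given by
$\epsilon^2=b^2-ac\neq0$. The divisor of $a$ is the sum of the two disjoint
surfaces $L_\pm=\{a=0,\ \epsilon=\pm b\}$, so
\begin{equation}\label{sign}
[L_-]=-[L_+].
\end{equation}

\begin{lemma}\label{binary}
There is a smooth map $X_1\to\bP^1$, having $L_+$ as a fiber, which induces an
isomorphism $CH^*(T\times\bP^1)\cong CH^*(T\times X_1)$ for every smooth $T$.
\end{lemma}

\begin{proof}
Let $E\to\bP^1$ be the rank two vector bundle whose fiber over a line
$\ell\subset\C^2$ consists of the $2\times2$ matrices $M$ with both rows in
$\ell$. The symmetric $M$ form a line subbundle $E'$, which is the divisor of
$M_{12}-M_{21}$. The matrix
$$M=\begin{pmatrix}a&b+\epsilon\\ b-\epsilon&c\end{pmatrix}$$
identifies $X_1$ with the set of non-symmetric matrices of rank one, that is,
with $E-E'$. The fiber over $(0:1)$ is $L_+$. By Lemma \ref{standard}(b), pullback
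identifies $CH^*(T\times\bP^1)$ with both $CH^*(T\times E)$ and
$CH^*(T\times E')$. Now apply Lemma \ref{remove} to
$T\times E'\subset T\times E$.
\end{proof}

\section{Proof of Theorem 1}

We show first that $[X_n]$ and $[Y_n]$ span the Chow ring, and then that $[Y_n]$
has infinite order. For $n\geq1$ define closed subvarieties of $X_n$ by
$$Z=\{q_{11}=0\},\qquad D=\{q_{11}=q_{12}=0\}.$$
Since $X_n\to Symm_{2n}$ is \'etale, both are smooth, $Z$ is the divisor of
$q_{11}$ on $X_n$, and $D$ is the divisor of $q_{12}$ on $Z$.

\begin{lemma}\label{pieces}
{\rm(a)} $X_n-Z$ is isomorphic to an open subset of affine space.

{\rm(b)} $Z-D\cong X_{n-1}\times\C^*\times\C^{4n-3}$, and the projection
$f:Z-D\to X_{n-1}$ satisfies $f^{-1}(Y_{n-1})=Y_n-D$.
\end{lemma}

\begin{proof}
(a) Use (\ref{square}) with the $1\times1$ block $A=(q_{11})$. The equation of
$X_n$ becomes $q_{11}=(-1)^n\epsilon^2/\det q'$. This eliminates $q_{11}$ and
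leaves the free coordinates
$(B,q',\epsilon)\in\C^{2n-1}\times Symm_{2n-1}\times\C^*$.

(b) Use (\ref{square}) with
$A=\left(\begin{smallmatrix}0&b\\ b&c\end{smallmatrix}\right)$, where
$b=q_{12}\neq0$. The equation of $X_n$ becomes
$(\epsilon/b)^2=(-1)^{n-1}\det q'$. It says that
$f(q,\epsilon)=(q',\epsilon/b)$ lies in $X_{n-1}$, and it leaves $b\in\C^*$, $c$
and $B$ free. By definition $f^{-1}(Y_{n-1}^\circ)=Y_n^\circ$, and we take
closures in $Z-D$.
\end{proof}

\begin{lemma}\label{shear}
The restriction $CH^*Z\to CH^*(Z-D)$ is an isomorphism.
\end{lemma}

\begin{proof}
If $n=1$ then $D$ is empty, so let $n\geq2$. By Lemma \ref{remove} it suffices to
show that $CH^*Z\to CH^*D$ is onto. Writing $z=(q,\epsilon)$ and
$u=(u_3,\ldots,u_{2n})$, put
$$H=\{(z,u)\in Z\times\C^{2n-2}\mid
q_{12}+u_3q_{13}+\cdots+u_{2n}q_{1,2n}=0\}.$$
The inclusion of $D$ in $Z$ factors as
$$D\stackrel{s}{\longrightarrow}H\stackrel{p}{\longrightarrow}Z,
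\qquad s(z)=(z,0),\quad p(z,u)=z.$$
We check that $p^*$ and $s^*$ are both onto.

If $q_{13}=\cdots=q_{1,2n}=0$ at a point of $Z$, then $q_{12}\neq0$ there because
$q$ is invertible, and the fiber of $p$ is empty. Where $q_{1j}\neq0$ for some
$j\geq3$, we can solve the equation of $H$ for $u_j$. Thus $p$ is a locally
trivial fibration with fiber $\C^{2n-3}$ over an open subset of $Z$, and $p^*$ is
onto by Lemma \ref{standard}.

Let $g_u\in Sl(2n)$ be the shear which adds $\sum_j u_j\cdot(\mbox{row }j)$ to
row $2$. Its action on $X_n$ fixes $q_{11}$ and replaces $q_{12}$ by
$q_{12}+\sum_j u_jq_{1j}$. So $(z,u)\mapsto(g_uz,u)$ is an isomorphism
$H\cong D\times\C^{2n-2}$. It carries $s$ to the zero section, and hence $s^*$ is
an isomorphism.
\end{proof}

\begin{proposition}\label{span}
For $n\geq0$, the group $CH^*X_n$ is spanned by $[X_n]$ and $[Y_n]$.
\end{proposition}

\begin{proof}
This holds for the two points $X_0$. Assume it for $n-1$. By Lemmas
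\ref{pieces}(b) and \ref{standard}, $f^*$ is onto, so $CH^*(Z-D)$ is spanned by
$[Z-D]$ and $[Y_n-D]$. By Lemma \ref{shear}, $CH^*Z$ is spanned by $[Z]$ and
$[Y_n]$. By Lemmas \ref{pieces}(a) and \ref{standard}, $CH^*X_n$ is then spanned
by $[X_n]$, $[Z]$ and $[Y_n]$. But $[Z]=0$ in $CH^*X_n$, since $Z$ is the divisor
of $q_{11}$.
\end{proof}

\begin{proposition}\label{free}
For $n\geq1$, the class $[Y_n]$ has infinite order.
\end{proposition}

\begin{proof}
Define
$$\psi:\C^r\times(X_1)^n\to X_n,\qquad
\bigl(v,(A_1,\epsilon_1),\ldots,(A_n,\epsilon_n)\bigr)\mapsto
(q,\epsilon_1\cdots\epsilon_n),$$
where $q\in\Omega$ has coordinates $(v,A_1,\ldots,A_n)$ in (\ref{omega}). This map
is \'etale, because its source and target are \'etale over $Symm_{2n}$. So
$\psi^*[Y_n]$ is the sum of the components of $\psi^{-1}(Y_n)$, each with
multiplicity one.

Over $\Omega$ the variety $Y_n$ coincides with $Y_n^\circ$. Hence
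$\psi^{-1}(Y_n)$ is given by $a_1=\cdots=a_n=0$ and
$\epsilon_1\cdots\epsilon_n=b_1\cdots b_n$. Its components are the $2^{n-1}$
products $\C^r\times L_\pm\times\cdots\times L_\pm$ with an even number of minus
signs. By (\ref{sign}) these all have the same class, so
$$\psi^*[Y_n]=2^{n-1}\,[\C^r\times(L_+)^n].$$
Lemma \ref{binary}, applied to one factor at a time, and Lemma \ref{standard}(b)
give $CH^*(\C^r\times(X_1)^n)\cong CH^*((\bP^1)^n)$. Under this isomorphism
$[\C^r\times(L_+)^n]$ is the class of a point. Thus $\psi^*[Y_n]$ corresponds to a
zero-cycle of degree $2^{n-1}$ on $(\bP^1)^n$, and has infinite order.
\end{proof}

Put $y=[Y_n]$. Propositions \ref{span} and \ref{free} show that $CH^0X_n=\Z$, that
$CH^nX_n=\Z y$ is infinite cyclic, and that all other $CH^iX_n$ vanish. In
particular $y^2\in CH^{2n}X_n=0$. This proves Theorem 1. \qed

\begin{remark}
The same proof works over any field of characteristic different from $2$, with
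$SO(2n)$ the split group. The sign $(-1)^n$ in the definition of $X_n$ is the
determinant of the split form.
\end{remark}

\section{Appendix}

The following dictionary with the orbit graphs of \cite{Fi1} is not used in the
proof. After reversing the order of the basis and rescaling $\epsilon$, our
$X_n-Z$ is Field's open stratum, $Z-D$ is her stratum of codimension one, $f$ is
her map $f_{2n-1}$, and $D$ is the union of her other $2n-2$ strata.

In our ordering, the orbits attached to a fixed point free involution $\omega$
lie in $Z-D$ if $\omega(1)=2$, and in $D$ otherwise. For $n=2,3,4$,
Lemma \ref{shear} therefore disposes in one step of $2$ of the $3$, $12$ of the
$15$, and $90$ of the $105$ vertices of the graph. The vertices that remain form
the graph for $n-1$. The one that survives the whole induction is
$(1\,2)(3\,4)\cdots(2n-1\ \,2n)$, which corresponds to $Y_n$.

\end{document}
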